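# A short proof of Riegel's theorem on Chas–Sullivan products in Morse homology with DG coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riegel showed that a fibrewise multiplication on a fibration over a closed oriented manifold induces a chain-level Chas–Sullivan product on the Morse complex with coefficients in the chains of the fibre, and he established its properties. We derive his whole theorem from one rigidity statement: a natural multilinear operation on these Morse complexes is determined up to chain homotopy by a single integer, its value on fundamental classes.

## 1. Introduction

**Previous results.** Chas and Sullivan [CS] defined the loop product, and Cohen and Jones [CJ] described it by a Pontryagin–Thom construction. Cohen, Jones and Yan [CJY] built its multiplicative spectral sequence; see also Meier [Me]. Gruher and Salvatore [GS] extended the product to fibrewise monoids and proved its naturality. They also obtained the spectral sequence over a simply connected base.

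Barraud, Damian, Humilière and Oancea [BDHO], following Barraud and Cornea [BC], developed Morse homology with differential graded (DG) coefficients. Riegel [R, Theorem A] constructed the product on these Morse complexes, for any fibrewise multiplication. This is Theorem A below. Clivio and Riegel [CR] have since used perturbed gradient trees to refine the product to an $A_\infty$-structure when the multiplication is associative. That refinement is not treated here.

The only earlier proof of the full Theorem A that I know is Riegel's. It develops three theories:

- Morse complexes with coefficients in $A_\infty$-modules, and coherent homotopies for fibrewise maps [R, §§4–5];
- a Künneth twisting cocycle, with its invariance under reparametrisation [R, §6];
- a Morse-theoretic Thom isomorphism [R, §3].

The properties of the product are then checked one at a time [R, §7].

**What is new.** The contribution is a proof that needs none of these theories. Its core is Theorem 3, which classifies the natural operations on Morse complexes by an integer weight. The product comes from the binary operation of weight one. Associativity, commutativity, the unit, functoriality and the comparison with [GS] each reduce to the fact that two operations of weight one are homotopic. The filtration is respected for degree reasons. The only argument involving trajectory spaces is the replacement of $f$ by $-f$ in Lemma 2.

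Besides textbook topology, we use two facts from [BDHO], stated as (B1) and (B2) below. They describe the maps that occur in the statement of the theorem, and [R] uses both. We use no result of [R], and we assume no property of the Gruher–Salvatore product.

**Credit for ideas.** Lemma 2 is a form of Poincaré duality with DG coefficients [Ma], [BDHO, Theorem C]; we include a proof. Treating loop products through this duality goes back to Klein [K] and Malm [Ma]. Félix and Thomas [FT] characterise shriek maps by a one-dimensional Ext group, for cochains over a field. Theorem 3 is an integral, multilinear, Morse-theoretic counterpart, in the style of acyclic models. The chain-level Gysin map of §6 follows Hingston and Wahl [HW].

## 2. Setting and statement

Manifolds are smooth, closed, connected, oriented and pointed, and maps between them are pointed. We write $n=\dim X$ and $k=\dim Y$. Chains have integer coefficients. Paths are Moore paths, and $\Omega=\Omega X$.

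As in [R], a *fibration* is a Hurewicz fibration $E\to X$ with a transitive lifting function $(e,\gamma)\mapsto e\gamma$. Thus $e\gamma$ is defined when $\gamma$ starts below $e$, and it lies over the end of $\gamma$. Paths of length zero act trivially, and $(e\gamma)\delta=e(\gamma\delta)$. The fibre $F$ is then a right $\Omega$-space. Products, fibre products and pullbacks inherit lifting functions.

A map over $X$ is *strict* if it commutes with the lifting functions. We write $\mathcal P\to X$ for the fibration of paths starting at the base point. Its fibre is $\Omega$, its total space is contractible, and $\Omega$ acts on it from the left by strict maps.

*Morse data* on $X$ consist of the following.

- A Morse–Smale pair $(f,\xi)$ and orientations of the unstable manifolds. The compactified space $\mathcal L_{xy}$ of trajectories from $x$ to $y$ has dimension $|x|-|y|-1$ and is oriented by
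$$(\mathcal L_{xy},\,-\xi,\,W^u(y))=W^u(x).\tag{1}$$
- Cubical chains $s_{xy}$ representing the relative fundamental classes of the $\mathcal L_{xy}$, with
$$\partial s_{xy}=\sum_z(-1)^{|x|-|z|}s_{xz}\times s_{zy}.\tag{2}$$
- A tree $\mathcal Y$ containing the base point and the critical points, and a pointed homotopy inverse of $X\to X/\mathcal Y$.

Parametrise trajectories by the values of $f$ and apply $X\to X/\mathcal Y\to X$. This turns the $s_{xy}$ into chains $\omega_{xy}\in C_*(\Omega)$, which satisfy (2) for the Pontryagin product. For a right DG module $\mathcal F$ over $C_*(\Omega)$, the Morse complex is
$$M(\mathcal F)=\mathcal F\otimes\mathbb Z\,\mathrm{Crit}(f),\qquad \partial(\alpha\otimes x)=\partial\alpha\otimes x+(-1)^{|\alpha|}\sum_y\alpha\,\omega_{xy}\otimes y .$$
Its homology is $H_*(X;\mathcal F)$. The terms with $|x|\le p$ form a subcomplex $\mathrm{Fil}_p$. The spectral sequence of this finite filtration has
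$$\mathsf E^1_{p,q}=H_q(\mathcal F)\otimes\mathbb Z\,\mathrm{Crit}_p(f),\qquad \mathsf E^2_{p,q}=H_p(X;H_q(\mathcal F)).$$
For a right $\Omega$-space $F$ we write $M(F)=M(C_*F)$. Given $g:Y\to X$ and Morse data on $Y$, we write $M_Y(\mathcal F)$ for the Morse complex of $Y$, with $\Omega Y$ acting through $g$.

We use the following two facts.

**(B1) Fibration theorem** [BDHO, Theorem A and §7]. *There are chains $\omega_x\in C_{|x|}(\mathcal P)$ such that, for every fibration, the map*
$$\Psi:M(F)\to C_*(E),\qquad \Psi(\alpha\otimes x)=\alpha\,\omega_x,$$
*is a quasi-isomorphism.*

Taking $E=X$, we write $[X]\in M(\mathrm{pt})$ for the $n$-cycle corresponding to the fundamental class.

**(B2) Shriek and direct maps** [BDHO, Theorem 8.1.1 and §§8–10]. *For continuous $g:Y\to X$, the maps*
$$g_!:H_*(X;\mathcal F)\to H_{*+k-n}(Y;g^*\mathcal F),\qquad g_*:H_*(Y;g^*\mathcal F)\to H_*(X;\mathcal F)$$
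*are induced by chain maps of the form $\alpha\otimes x\mapsto\sum_y\alpha\,c_{xy}\otimes y$, with chains $c_{xy}\in C_*(\Omega)$ independent of $\mathcal F$. On $\mathsf E^2$ they are the usual shriek and direct maps with local coefficients.*

In particular $g_![X]=[Y]$. If $g$ is an orientation-preserving homotopy equivalence, then $g_*$ is an isomorphism and $g_*[Y]=[X]$.

**Theorem A** (Riegel). *Let $E\to X$ be a fibration with fibre $F$, put $\mathcal F=C_*(F)$, and let $m:E\times_XE\to E$ be any map over $X$. For any Morse data there is a product of degree $-n$ on $M(F)$, with $\partial(ab)=(\partial a)b+(-1)^{|a|-n}a\,\partial b$. This product and the induced product on $H_*(X;\mathcal F)$ have the following properties.*

**(a) Associativity.** *If $m_*(m\times1)_*=m_*(1\times m)_*$ on $H_*(E\times_XE\times_XE)$, the product on homology is associative.*

**(b) Commutativity.** *If $m_*T_*=m_*$ on $H_*(E\times_XE)$, where $T$ exchanges the factors, then $ab=(-1)^{(n-|a|)(n-|b|)}ba$ on homology.*

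**(c) Unit.** *If a section $s:X\to E$ is a two-sided unit for $m$, then $\Psi_*^{-1}s_*[X]$ is a two-sided unit on homology.*

**(d) Functoriality.** *For continuous $g:Y\to X$, give $H_*(Y;g^*\mathcal F)$ the product of degree $-k$ defined by $g^*m$. Then $g_!$ is multiplicative and preserves the unit in (c). If $g$ is an orientation-preserving homotopy equivalence, $g_!$ and $g_*$ are mutually inverse ring isomorphisms.*

**(e) Spectral sequence.** *The chain-level product sends $\mathrm{Fil}_p\otimes\mathrm{Fil}_{p'}$ into $\mathrm{Fil}_{p+p'-n}$. It induces products $\mathsf E^r_{p,q}\otimes\mathsf E^r_{p',q'}\to\mathsf E^r_{p+p'-n,q+q'}$, and the spectral sequence converges multiplicatively to $H_*(X;\mathcal F)$. On $\mathsf E^2$ the product is, up to sign, the intersection product of $X$ with local coefficients in $H_*(F)$, which are multiplied using $m$.*

**(f) Comparison.** *On homology, $\Psi(ab)=(-1)^{n(n-|b|)}\mu_*(\Psi a\otimes\Psi b)$, where $\mu_*$ is the Gruher–Salvatore product. In particular, the free loop fibration with concatenation gives the Chas–Sullivan product.*

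The sign in (f) is Dold's sign, as in [R]. The definition of $\mu_*$ is recalled in §6.

## 3. Conventions and a lifting lemma

**Grading.** From now on we lower all degrees in a Morse complex by the dimension of the manifold, without changing the differential. We write $\|a\|$ for the new degree. Thus $\|x\|=|x|-n$, and both $[X]$ and $g_!$ have degree zero.

Likewise, $\mathbb C(E)$ and $\mathbb H(E)$ denote the chains and homology of a total space, with degrees lowered by the dimension of the base. Chains on fibres and loop spaces keep their degrees. Tensor products follow the Koszul rule.

**Change of coefficients.** A quasi-isomorphism of coefficients induces a quasi-isomorphism on each $\mathrm{Fil}_p/\mathrm{Fil}_{p-1}$. It therefore does so on each $\mathrm{Fil}_p$, including the whole Morse complex.

The next lemma is standard.

**Lemma 1.** *Let $S$ be a DG ring. Let $A$ be a left DG $S$-module with a well-ordered basis, such that the boundary of each basis element is a combination of earlier ones. Let $\phi:A\to C$ and $w:B\to C$ be $S$-linear chain maps, with $w$ a quasi-isomorphism. Then there are an $S$-linear chain map $\lambda:A\to B$ and an $S$-linear homotopy $h$ with $w\lambda-\phi=\partial h+h\partial$.*

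*Suppose also that $S=\mathbb Z$, that the complexes carry finite filtrations preserved by $\phi$ and $w$, that each $\mathrm{Fil}_pA$ is spanned by basis elements, and that $w$ is a quasi-isomorphism on each $\mathrm{Fil}_p$. Then $\lambda$ and $h$ can be chosen filtered.*

*Proof.* Suppose $\lambda$ and $h$ are defined on the basis elements preceding $e$. Then $b=\lambda(\partial e)$ is a cycle, and $c=\phi(e)+h(\partial e)$ satisfies $\partial c=wb$. The cone of $w$ is acyclic, so there are $b',c'$ with $\partial b'=b$ and $wb'-c=\partial c'$. Put $\lambda(e)=b'$ and $h(e)=c'$. In the filtered case, make this choice in the lowest filtration level containing $e$. ∎

Take $A=C$, $\phi=1$, and order the basis by degree. We obtain:

$(\ast)$ *If $B\to M(F)$ is a filtered map of Morse complexes induced by a quasi-isomorphism of coefficients, there is a filtered chain map $M(F)\to B$ inducing its inverse on $\mathsf E^1$ and on homology.*

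**Simplicial chains.** The papers [BDHO] and [R] use normalised cubical chains. We work with normalised simplicial singular chains, because their shuffle product $\times$ is strictly associative, unital and graded symmetric.

This loses nothing. Let $\iota$ be the fundamental $1$-simplex of $[0,1]$. Triangulation of cubes, $c\mapsto c_*(\iota\times\dots\times\iota)$, is a natural quasi-isomorphism that strictly preserves cross products. Apply it to the chains $\omega_{xy}$, $\omega_x$ and $c_{xy}$. We get a filtered map from the cubical Morse complex to the simplicial one. It is a quasi-isomorphism on coefficients and commutes with $\Psi$, $g_!$ and $g_*$.

Hence (B1) and (B2) hold simplicially. By $(\ast)$, a filtered product on the simplicial complex transfers to the cubical complex and induces the same products on homology and from $\mathsf E^1$ on. It therefore suffices to prove Theorem A with simplicial chains.

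## 4. Rigidity

Put $R=C_*(\Omega)$ and $P=M(\Omega)$. Then $P$ is a left DG $R$-module with basis $\mathrm{Crit}(f)$, and $M(\mathcal F)=\mathcal F\otimes_RP$.

### The dual of $P$

Let $Q$ be the free right $R$-module on generators $q_x$ of degree $n-|x|$, with
$$\partial q_y=-\sum_x(-1)^{n-|x|}q_x\,\omega_{xy}.$$
Equation (2) gives $\partial^2=0$. The differential is chosen so that
$$u=\sum_xq_x\otimes x\in Q\otimes_RP$$
is a cycle of degree zero.

Write $[X]=\sum_x\epsilon_x\,x$, and let $R$ act on $\mathbb Z$ by the augmentation. Since $[X]$ is a cycle, $q_x\mapsto\epsilon_x$ defines an $R$-linear chain map $\epsilon:Q\to\mathbb Z$.

**Lemma 2.** *The map $\epsilon$ is a quasi-isomorphism.*

*Proof.* The cycle $[X]$ generates the group of top-degree cycles in $M(\mathrm{pt})$. This group is a direct summand, so the $\epsilon_x$ have greatest common divisor one. Since $Q$ vanishes in negative degrees, $H_0(\epsilon)$ is onto. It remains to show that $H_*(Q)$ is $\mathbb Z$, concentrated in degree zero.

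Filtering by the degrees of the $q_x$ shows that we may compute this homology with cubical chains. We identify $Q$ with a Morse complex of $-f$.

Let $\dagger$ denote reversal. On an orientation it reverses the order of a basis. On a cube of trajectories or loops it reverses both the order of the cube coordinates and the direction of the paths. For concatenation of chains we have
$$(cc')^\dagger=c'^\dagger c^\dagger,\qquad \partial(c^\dagger)=(-1)^{|c|-1}(\partial c)^\dagger.\tag{3}$$
Permuting cube coordinates acts on homology by the sign of the permutation. So $s_{xy}^\dagger$ represents the orientation $\mathcal L_{xy}^\dagger$.

Orient the stable manifolds by $(W^s(x),W^u(x))=X$. Then (1) gives $W^s(y)=(W^s(x),\mathcal L_{xy},-\xi)$. Reversing the bases yields
$$W^s(y)^\dagger=(-1)^{|x|-|y|}\big(\mathcal L_{xy}^\dagger,\ \xi,\ W^s(x)^\dagger\big).$$
Give the unstable manifolds of $(-f,-\xi)$ the orientations $W^s(x)^\dagger$. The last equation says that the chains
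$$s'_{yx}=(-1)^{|x|-|y|}s_{xy}^\dagger$$
represent the orientations prescribed by (1) for this pair. By (2) and (3),
$$\partial s'_{yx}=\sum_z(-1)^{|z|-|y|}s'_{yz}\times s'_{zx},$$
which is (2) for $-f$. Keeping the tree and the homotopy inverse, we obtain Morse data for $-f$ with $\omega'_{yx}=(-1)^{|x|-|y|}\omega_{xy}^\dagger$.

Let $P'$ be the Morse complex of these data with coefficients $C_*(\Omega)$, in its original grading. By (3), the bijection
$$\beta:Q\to P',\qquad \beta(q_yc)=c^\dagger\otimes y,$$
satisfies $\partial\beta=(-1)^{j-1}\beta\partial$ in degree $j$. So (B1) gives $H_*(Q)\cong H_*(P')\cong H_*(\mathcal P)=\mathbb Z$. ∎

### Operations

Fix $g:Y\to X$ and $r\ge1$. An *operation of arity $r$ along $g$* assigns to all right $\Omega$-spaces $F_1,\dots,F_r$ a chain map of degree zero
$$\eta:M(F_1)\otimes\dots\otimes M(F_r)\longrightarrow M_Y(F_1\times\dots\times F_r)$$
that is *natural in families*, in the following sense. Let $Z_i\times F_i\to F_i'$ be equivariant maps, with $\Omega$ acting trivially on $Z_i$. A chain $z_i\in C_*(Z_i)$ sends $a_i\in M(F_i)$ to an element $z_ia_i\in M(F_i')$, by cross product with the coefficient followed by pushforward. We require
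$$\eta(z_1a_1\otimes\dots\otimes z_ra_r)=(-1)^{\sum_{i<j}\|a_i\||z_j|}\,(z_1\times\dots\times z_r)\,\eta(a_1\otimes\dots\otimes a_r).\tag{4}$$
Taking each $Z_i$ to be a point gives naturality for equivariant maps.

When each $F_i$ is a point, $\eta([X]\otimes\dots\otimes[X])$ is a top-degree cycle of $M_Y(\mathrm{pt})$. It equals $w[Y]$ for a unique integer $w$, the *weight* of $\eta$.

The identity is an operation of weight one, and by (B2) so is $g_!$. Because $\times$ is associative, symmetric and unital, condition (4) is preserved by:

- composing operations;
- permuting the inputs, with the Koszul sign, and the factors of the output accordingly;
- inserting $[X]\in M(\mathrm{pt})$ as one of the inputs.

Since $[X]$ has degree zero, all three constructions preserve the property of having weight one.

**Theorem 3 (Rigidity).** *For given $g$ and $r$, there is an operation of every integer weight. Two operations of the same weight are chain homotopic, by homotopies natural for equivariant maps.*

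*Proof.* Put $S=R^{\otimes r}$. The cross product $S\to C_*(\Omega^r)$ is a quasi-isomorphism of DG rings. Consider the complex
$$\mathcal O=\operatorname{Hom}_S\big(P^{\otimes r},M_Y(\Omega^r)\big).$$

First we identify the operations with the degree-zero cycles of $\mathcal O$. Apply (4) to the multiplication $\Omega\times\Omega\to\Omega$. It shows that the component of $\eta$ at $F_1=\dots=F_r=\Omega$ is such a cycle. Apply (4) to the actions $F_i\times\Omega\to F_i$. It shows that this component determines all the others:
$$\eta\Big(\bigotimes_i(\alpha_i\otimes x_i)\Big)=(-1)^{\sum_{i<j}\|x_i\||\alpha_j|}(\alpha_1\times\dots\times\alpha_r)\,\eta(x_1\otimes\dots\otimes x_r).\tag{5}$$

Conversely, given an element of $\mathcal O$, apply $\big(\bigotimes_iC_*F_i\big)\otimes_S-$ and compose with the chain map
$$\Big(\bigotimes_iC_*F_i\Big)\otimes_SM_Y(\Omega^r)\to M_Y(F_1\times\dots\times F_r)$$
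given by the action. A degree-zero cycle yields the chain maps (5), which satisfy (4). A degree-one element yields natural homotopies. It therefore suffices to show that the weight $H_0(\mathcal O)\to\mathbb Z$ is an isomorphism.

Put $Q_r=Q^{\otimes r}\otimes_SC_*(\Omega^r)$, a right $C_*(\Omega^r)$-module. Let $\epsilon_r:Q_r\to\mathbb Z$ be the module map given by $\epsilon^{\otimes r}$ and the augmentation. Consider
$$\mathcal O\xrightarrow{\ \eta\,\mapsto\,(1\otimes\eta)(u^{\otimes r})\ }Q^{\otimes r}\otimes_SM_Y(\Omega^r)=M_Y(Q_r)\xrightarrow{\ M_Y(\epsilon_r)\ }M_Y(\mathrm{pt}).$$

The first arrow is a chain map because $u$ is a cycle. It sends $\eta$ to
$$\sum_{x_1,\dots,x_r}\pm(q_{x_1}\otimes\dots\otimes q_{x_r})\otimes\eta(x_1\otimes\dots\otimes x_r).$$
It is therefore bijective, since both bases are finite.

The second arrow is a quasi-isomorphism. Indeed, $Q^{\otimes r}\to Q_r$ is one, as we see by filtering by the degrees of the basis elements. The map $\epsilon^{\otimes r}$ is one by Lemma 2 and the Künneth theorem. Hence $\epsilon_r$ is one, and change of coefficients applies.

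The composite sends $\eta$ to $\eta([X]\otimes\dots\otimes[X])$, and $H_0M_Y(\mathrm{pt})=\mathbb Z[Y]$. ∎

## 5. The product and its algebraic properties

We identify the homology of $M(F)$ with $\mathbb H(E)$ through $\Psi$. An operation along $g$ then induces maps
$$\mathbb H(E_1)\otimes\dots\otimes\mathbb H(E_r)\to\mathbb H\big(g^*(E_1\times_X\dots\times_XE_r)\big).\tag{6}$$
They are natural for strict maps, since $\Psi$ and the operation are. The multiplication $m$ need not be strict, so we replace it by two strict maps.

**Lemma 4.** *The maps (6) are natural for all maps over $X$. Moreover, every map of fibrations $\varphi:E\to E'$ over $X$ is represented by a filtered chain map $\tilde\varphi:M(F)\to M(F')$, which induces $\varphi_*$ on homology and $(\varphi|_F)_*\otimes1$ on $\mathsf E^1$.*

*Proof.* Let $\hat E$ be the space of pairs $(e,\gamma)$ with $\gamma$ a path starting below $e$. It is a fibration over $X$ by the endpoint of $\gamma$, with lifting function given by concatenation. There are strict maps
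$$E\xleftarrow{\ v\ }\hat E\xrightarrow{\ \hat\varphi\ }E',\qquad v(e,\gamma)=e\gamma,\qquad\hat\varphi(e,\gamma)=\varphi(e)\gamma .$$
Let $j:E\to\hat E$ attach the path of length zero. Then $vj=1$ and $\hat\varphi j=\varphi$. Also $jv\simeq1$ over $X$: for $\gamma$ of length $\ell$, use
$$(e,\gamma)\mapsto\big(e\,\gamma|_{[0,t\ell]},\ \gamma|_{[t\ell,\ell]}\big),\qquad 0\le t\le1.$$

These relations persist under fibre products, pullbacks and restriction to the fibre. In each case $\varphi_*=\hat\varphi_*v_*^{-1}$ on homology, which proves the first claim. For the second, let $\tilde\varphi$ be the inverse of $M(v)$ given by $(\ast)$, followed by $M(\hat\varphi)$. ∎

**Definition.** Choose a binary operation $\nu$ of weight one along $\mathrm{id}_X$. The product on $M(F)$ is
$$ab=\tilde m\,\nu(a\otimes b).$$
Since $\tilde m\nu$ is a chain map of degree zero, the product has the degree and the Leibniz rule stated in Theorem A. By (5),
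$$\nu\big((\alpha\otimes x)\otimes(\beta\otimes y)\big)=(-1)^{\|x\||\beta|}\sum_z(\alpha\times\beta)\,\nu^z_{xy}\otimes z,\qquad \nu^z_{xy}\in C_{|x|+|y|-n-|z|}(\Omega\times\Omega).\tag{7}$$
These finitely many chains $\nu^z_{xy}$ are independent of $E$ and $m$.

**Proof of (a)–(d).** For $a\in\mathbb H(E)$ and $b\in\mathbb H(E')$, let $a\bullet b\in\mathbb H(E\times_XE')$ be the class given by $\nu$. Thus $ab=m_*(a\bullet b)$. We have
$$\begin{gathered}(a\bullet b)\bullet c=a\bullet(b\bullet c),\qquad a\bullet b=(-1)^{\|a\|\|b\|}T_*(b\bullet a),\\ a\bullet[X]=a=[X]\bullet a,\qquad g_!(a\bullet b)=g_!a\bullet g_!b .\end{gathered}$$
Indeed, the two sides of each equation come from operations of weight one, of the same arity and along the same map. So they agree by Theorem 3. We combine these identities with the naturality in Lemma 4.

(a) We have $(ab)c=m_*(m\times1)_*(a\bullet b\bullet c)$ and $a(bc)=m_*(1\times m)_*(a\bullet b\bullet c)$. These are equal by hypothesis.

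(b) We have $ab=(-1)^{\|a\|\|b\|}m_*T_*(b\bullet a)=(-1)^{\|a\|\|b\|}ba$.

(c) We have $a\cdot s_*[X]=m_*(1\times s)_*(a\bullet[X])=a$, and likewise on the other side.

(d) We have
$$g_!(ab)=(g^*m)_*\,g_!(a\bullet b)=(g^*m)_*(g_!a\bullet g_!b)=(g_!a)(g_!b),$$
and $g_!s_*[X]=(g^*s)_*[Y]$. Suppose $g$ is an orientation-preserving homotopy equivalence. By (B2), $g_*g_!$ is a unary operation of weight one along $\mathrm{id}_X$, so it is the identity on homology. Since $g_*$ is an isomorphism, the two maps are mutually inverse, and both are multiplicative. ∎

## 6. Comparison with the Gruher–Salvatore product

Choose a Riemannian metric on $X$. Let $N\subset X^2$ be the tubular neighbourhood of the diagonal $\Delta$ consisting of pairs at distance less than a small constant, and put $V=X^2\setminus\Delta$. Let $\tau\in C^n(X^2,V)$ be a normalised cocycle representing the Thom class. We also write $\tau$ for its pullbacks.

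For fibrations $E$ and $E'$, there is a deformation retraction
$$\rho:(E\times E')|_N\to E\times_XE',\qquad\rho(e,e')=(e,e'\gamma).$$
Here $\gamma$ is the unit-speed minimal geodesic from the image of $e'$ to the image of $e$. The deformation uses initial segments of $\gamma$.

Let $\mathbb C^{\mathrm{sm}}(E\times E')$ be spanned by the simplices lying over $N$ or over $V$. Its inclusion $i$ into $\mathbb C(E\times E')$ is a quasi-isomorphism, by the theorem on small chains. For a $p$-simplex $c$ put
$$c\cap\tau=\tau\big(c|_{[p-n,\dots,p]}\big)\;c|_{[0,\dots,p-n]},$$
and put $c\cap\tau=0$ if $p<n$. This commutes with $\partial$ and kills the simplices over $V$. So $G(c)=\rho_*(c\cap\tau)$ is a chain map on $\mathbb C^{\mathrm{sm}}(E\times E')$.

On homology, $G_*i_*^{-1}$ passes to homology relative to the part over $V$, excises to $N$, caps with the Thom class, and retracts. It is therefore the Pontryagin–Thom collapse followed by the Thom isomorphism. By definition [GS, §2],
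$$\mu_*(a\otimes b)=m_*G_*i_*^{-1}(a\times b).$$
We fix the sign of $\tau$ by requiring $G_*i_*^{-1}([X]\times[X])=[X]$ when $E=E'=X$.

Put $\kappa(a\otimes b)=(-1)^{n\|b\|}\Psi a\times\Psi b$. The sign makes $\kappa$ a chain map for our gradings. We now have chain maps of degree zero
$$M(F)\otimes M(F')\xrightarrow{\ \kappa\ }\mathbb C(E\times E')\xleftarrow[\simeq]{\ i\ }\mathbb C^{\mathrm{sm}}(E\times E')\xrightarrow{\ G\ }\mathbb C(E\times_XE')\xleftarrow[\simeq]{\ \Psi\ }M(F\times F').\tag{8}$$

All four arrows are natural, in the sense of (4), for families of strict maps $Z\times E\to E_1$ and $Z'\times E'\to E_1'$. For $\kappa$, $i$ and $\Psi$ this follows from their formulas. For $G$, note that $\rho$ commutes with strict maps and that
$$(z\times c)\cap\tau=z\times(c\cap\tau).$$
To check this identity, consider a shuffle simplex of $z\times c$. The normalised cocycle $\tau$ vanishes on its last $n$-face unless the last $n$ steps are all in the direction of $c$. The remaining shuffles are those of $z$ with the front face of $c$, with the same signs.

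**Proposition 5.** *There are a chain map $\lambda:M(F)\otimes M(F')\to\mathbb C^{\mathrm{sm}}(E\times E')$ and homotopies $i\lambda\simeq\kappa$ and $\Psi\nu\simeq G\lambda$, all natural for strict maps.*

*Proof.* First take $E=E'=\mathcal P$. The left action $\Omega\times\mathcal P\to\mathcal P$ is a family of strict maps, so (8) is a diagram of left $R\otimes R$-modules. Its source $P\otimes P$ has the basis $x\otimes y$, which we order by $|x|+|y|$. Applying Lemma 1 twice gives linear chain maps $\lambda$ and $\nu'$, with linear homotopies $i\lambda\simeq\kappa$ and $\Psi\nu'\simeq G\lambda$.

For general $E,E'$, apply $(C_*F\otimes C_*F')\otimes_{R\otimes R}-$ to these maps and homotopies. Their source becomes $M(F)\otimes M(F')$. Then push forward along the families of strict maps $F\times\mathcal P\to E$ and $F'\times\mathcal P\to E'$ given by the lifting functions. The arrows of (8) commute with these families. So we obtain $\lambda$, $\nu'$ and both homotopies for all $E,E'$, naturally for strict maps.

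The map $\nu'$ is given by (5), so it is an operation. Taking $E=E'=X$ shows that its weight is one, by our choice of the sign of $\tau$. Theorem 3 gives a natural homotopy $\nu\simeq\nu'$. ∎

**Proof of (f).** By Proposition 5, $\Psi_*\nu_*=G_*i_*^{-1}\kappa_*$. Composing with $m_*$ gives the formula. For the free loop fibration, $\mu_*$ is the Cohen–Jones description [CJ] of the Chas–Sullivan product. ∎

## 7. The spectral sequence

**Proof of (e).** There are no chains of negative degree on $\Omega\times\Omega$. So in (7), $\nu^z_{xy}=0$ unless $|z|\le|x|+|y|-n$. Since $\tilde m$ is filtered, the product sends $\mathrm{Fil}_p\otimes\mathrm{Fil}_{p'}$ into $\mathrm{Fil}_{p+p'-n}$.

Like any filtered pairing of complexes, it induces products on all pages, for which the differentials are derivations. The filtration is finite, so the product on $\mathsf E^\infty$ is the associated graded of the product on homology.

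It remains to identify the product on $\mathsf E^2$. Put $\Gamma=\pi_1(X)$ and consider the right $\mathbb Z\Gamma$-modules $L=H_q(F)$ and $L'=H_{q'}(F)$, placed in degree zero. The row $\mathsf E^1_{*,q}$ is $M(L)$, with its differential multiplied by $(-1)^q$. Define
$$\bar\nu:M(L)\otimes M(L')\to M(L\otimes L'),\qquad(\alpha\otimes x)\otimes(\beta\otimes y)\mapsto\sum_{|z|=|x|+|y|-n}(\alpha\otimes\beta)[\nu^z_{xy}]\otimes z,$$
where $[\nu^z_{xy}]\in H_0(\Omega\times\Omega)=\mathbb Z[\Gamma^2]$. By (7) and Lemma 4, the product on $\mathsf E^1_{p,q}\otimes\mathsf E^1_{p',q'}$ is $(-1)^{(p-n)q'}\bar\nu$ followed by the coefficient map
$$L\otimes L'\xrightarrow{\ \times\ }H_{q+q'}(F\times F)\xrightarrow{\ m_*\ }H_{q+q'}(F).$$
So we must show that $\bar\nu$ induces the intersection product.

Take $E=E'=\tilde X$, the universal cover, in Proposition 5. Deck transformations are strict, so all the maps and homotopies are $\Gamma^2$-equivariant. Apply $(L\otimes L')\otimes_{\mathbb Z[\Gamma^2]}-$. Then $\nu$ becomes $\bar\nu$, and (8) becomes
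$$M(L)\otimes M(L')\to\mathbb C(X^2;L\boxtimes L')\xleftarrow{\simeq}\mathbb C^{\mathrm{sm}}(X^2;L\boxtimes L')\to\mathbb C(X;L\otimes L')\xleftarrow{\simeq}M(L\otimes L').$$
Here $\Psi$ identifies Morse and singular homology with local coefficients. Indeed, for $\tilde X$ it is a quasi-isomorphism of bounded-below complexes of free $\mathbb Z\Gamma$-modules, hence an equivariant homotopy equivalence.

On homology, this row is the cross product with Dold's sign, followed by the cap product with the Thom class and the retraction onto the diagonal. That is the intersection product with local coefficients. The two homotopies of Proposition 5 survive the tensor product, so $\bar\nu$ induces the same map. ∎

This completes the proof of Theorem A.

## 8. Agreement with Riegel's formula

Riegel defines his product as a Morse cross product, followed by the shriek map $\Delta_!$ of the diagonal, followed by the map induced by $m$. Rigidity also recovers this description.

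Choose any Morse data on $X^2$. As in Proposition 5, lift $\kappa$ through the quasi-isomorphism $\Psi:M_{X^2}(F\times F')\to\mathbb C(E\times E')$, first for $E=E'=\mathcal P$ and then in general by formula (5). This gives a chain map
$$K:M(F)\otimes M(F')\to M_{X^2}(F\times F')$$
that satisfies (4) and represents the cross product with Dold's sign. It sends $[X]\otimes[X]$ to $[X^2]$. By (B2), $\Delta_!K$ is a binary operation of weight one. Hence $\nu\simeq\Delta_!K$, and our product is chain homotopic to $\tilde m\circ\Delta_!\circ K$.
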